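\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of pinning by localized dry friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Courte, Dondl, and
Stefanelli that Poisson distributed obstacles acting by dry friction pin an
interface under every sufficiently small load. The stationary supersolution is a
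minimum of translates of one explicit smooth function, so that no matching of
local solutions and no gluing function are required. Comparison with this
supersolution follows by evaluating the equation at a single point of contact.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A phase boundary or a dislocation line that is pushed through a material with
impurities may come to rest although the load persists. This effect, known as
\emph{pinning}, explains how a viscous microscopic law can produce hysteresis
under arbitrarily slow loading. In a random medium the difficulty is that there
are obstacle-free regions of every size.

We study this question for the model of Courte, Dondl, and Stefanelli
\cite{CDS},
\begin{equation}\label{eq:main}
  u_t-\Delta u+\varphi(x,u)\,\partial R(u_t)\ni f(x,t)
  \quad\text{in }\Rn\times(0,T),
\end{equation}
where $n\ge1$. The interface is the graph of $u(\cdot,t)$, the load is $f$, and
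$\varphi\ge0$ is a friction coefficient concentrated near the points of a
Poisson process in $\R^{n+1}$. The dissipation potential is $R=|\cdot|$, so that
$\partial R(a)=\{a/|a|\}$ for $a\ne0$ and $\partial R(0)=[-1,1]$. The main result
of \cite{CDS}, Theorem~3.7 there, provides a deterministic $F^*>0$ such that, for
$|f|\le F^*$ and bounded initial data, the interface stays between a stationary
subsolution and a stationary supersolution.

The proof in \cite{CDS} has two parts. One is a comparison principle on $\Rn$,
obtained by doubling the variables and applying the Jensen--Ishii lemma
\cite{CIL}. The other is the supersolution of Dirr, Dondl, and Scheutzow
\cite{DDS}, which is the work closest to ours. These authors select obstacles by
Lipschitz percolation \cite{DDGHS,GH} among boxes separated by corridors. They
solve a Dirichlet problem in a ball and a mixed problem in an annulus, impose a
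jump condition between the two solutions, and take a minimum of translates as if
all obstacles had the same height. The result is lifted to the true heights by a
gluing function, whose second derivatives have to be balanced against the jump
condition and the size of the boxes. Versions of this scheme have been used for
nonlocal operators \cite{DST,DJ} and for very strong obstacles \cite{DJS}. We
refer to \cite{CDO} for curvature-driven motion in the plane and to
\cite[Section~2]{FI} for a recent account of the field.

From \cite{DDS} we keep the idea of taking a minimum of radial functions over a
percolating family of obstacles. The new point is that, with a suitable profile,
each function can be put directly at the height of its obstacle. We use a smoothed
version of $-|x|^{-\beta}$ with $\beta=n-\frac12$. Since $\beta>n-2$, this profile
is strictly superharmonic away from the origin and can carry a load. Since
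$\beta<n$, its rise between the radii $\ell$ and $2\ell$ is much larger than
$\ell^{-n}$, the typical vertical spacing of obstacles in a column of width
$\ell$. The rise therefore absorbs the height differences between neighboring
obstacles. The two boundary value problems, the jump condition, the corridors,
and the gluing function all disappear. Moreover, the minimum is touched from
above by a smooth supersolution at every point, so that comparison needs no
doubling of variables.

The other tools are classical. Inverse powers are standard barriers in elliptic
theory \cite[Lemma~4.1]{CC}, supersolutions defined by smooth upper supports go
back to Calabi \cite{Calabi}, and the weight in our comparison argument is the
one from the uniqueness proof for the heat equation \cite[Section~2.3]{Evans}.
The percolation lemma is a variant of the theorem of \cite{DDGHS}, and we prove it
by the path count of \cite{DDGHS,GH}. No result from these papers or from
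\cite{CDS,DDS} is assumed.

Section~\ref{sec:visc} recalls the notion of solution and treats comparison.
The supersolution is built in Section~\ref{sec:pinning}, where the pinning result
is stated in full as Theorem~\ref{thm:main}.

\section{Viscosity solutions and comparison with barriers}\label{sec:visc}

Throughout this section $0<T<\infty$, the function
$\varphi\colon\R^{n+1}\to[0,\infty)$ is Lipschitz with constant $L_\varphi$, and
$|f|\le F$. As in \cite[Section~8]{CIL}, we write
$(a,p,X)\in\mathcal P^{2,+}u(x_0,t_0)$ if $X$ is symmetric and
\begin{align*}
  u(x,t)\le{}& u(x_0,t_0)+a(t-t_0)+\langle p,x-x_0\rangle
  +\tfrac12\langle X(x-x_0),x-x_0\rangle\\
  &+o(|t-t_0|+|x-x_0|^2),
\end{align*}
and we set $\mathcal P^{2,-}u\coloneqq-\mathcal P^{2,+}(-u)$. For
\eqref{eq:main}, the notion of solution from \cite[Definition~2.1]{CDS} reads as
follows.

\begin{definition}[Viscosity solutions]\label{def:visc}
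An upper semicontinuous function $u$ on $\Rn\times[0,T)$ is a \emph{subsolution}
of \eqref{eq:main} if, whenever $t_0>0$ and
$(a,p,X)\in\mathcal P^{2,+}u(x_0,t_0)$, some $\mu\in\partial R(a)$ satisfies
\begin{equation}\label{eq:sub}
  a-\tr X+\mu\,\varphi(x_0,u(x_0,t_0))\le f(x_0,t_0).
\end{equation}
For a \emph{supersolution} one requires lower semicontinuity, uses
$\mathcal P^{2,-}$, and reverses the inequality. A \emph{viscosity solution} has
both properties.
\end{definition}

As for any parabolic equation on the whole space, a class of admissible growth
has to be fixed. We work in Tychonoff's class, that is, we ask that for some
$C>0$
\begin{equation}\label{eq:growth}
  |u(x,t)|\le Ce^{C|x|^2}\quad\text{on }\Rn\times[0,T).
\end{equation}

\begin{remark}\label{rmk:growth}
In \cite{CDS} the growth restriction enters through the comparison principle
\cite[Theorem~2.6]{CDS}. Applied with stationary sub- and supersolutions, its
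hypothesis forces $u$ to grow at most linearly. Hence \eqref{eq:growth} admits
all solutions treated there. Comparison fails without a restriction of this kind.
Indeed, let $\varphi\le1$ and let $H\not\equiv0$ be a smooth solution of the heat
equation with $H(\cdot,0)=0$ \cite{Tychonoff}. Then $AH-(1+F)t$ is a subsolution
with zero initial datum for every $A\in\R$.
\end{remark}

\begin{definition}[Barriers]\label{def:barrier}
A lower semicontinuous function $v\colon\Rn\to\R$ is a \emph{barrier for the load
$F$} if it is bounded below and for every $x_0\in\Rn$ there is a smooth function
$g$ with
\begin{equation}\label{eq:barrier}
  v\le g\ \text{ near }x_0,\qquad v(x_0)=g(x_0),\qquad
  \Delta g(x_0)+F\le\varphi(x_0,g(x_0)).
\end{equation}
\end{definition}

The first two conditions in \eqref{eq:barrier} give upper semicontinuity, so
barriers are continuous.

\begin{proposition}[Comparison]\label{prop:comp}
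Let $v$ be a barrier for the load $F$. Then
\begin{enumerate}[label=\rm\roman*)]
\item $v$ is a stationary supersolution of \eqref{eq:main};
\item every subsolution $u$ with \eqref{eq:growth} and $u(\cdot,0)\le v$
satisfies $u(\cdot,t)\le v$ for all $t\in[0,T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Ad i): Let $(a,p,X)\in\mathcal P^{2,-}v(x_0,t_0)$ and take $g$ from
\eqref{eq:barrier}. Varying $t$ gives $a=0$, and varying $x$ gives
$X\le D^2g(x_0)$. Thus $a-\tr X+\varphi(x_0,v(x_0))\ge F\ge f(x_0,t_0)$, which is
the required inequality with $\mu=1\in\partial R(0)$.

Ad ii): We may assume $T\le1/(8C)$, because the argument can be restarted at the
multiples of $1/(16C)$. Fix $K>L_\varphi$. The function
\[
  \psi(x,t)\coloneqq\frac{e^{Kt}}{(T-t)^{n/2}}
  \exp\Big(\frac{|x|^2}{4(T-t)}\Big)
\]
satisfies $\psi_t>0$, $\psi_t-\Delta\psi=K\psi$, and
$\psi\ge(T-t)^{-n/2}e^{2C|x|^2}$. By the last bound, the positive part of the
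upper semicontinuous function $(u-v)/\psi$ tends to zero uniformly as
$|x|\to\infty$ or $t\to T$. If the claim fails, this function therefore attains a
maximum $\sigma>0$ at some $(x_0,t_0)$, and $t_0>0$.

With $g$ from \eqref{eq:barrier}, the smooth function $g+\sigma\psi$ touches $u$
from above at $(x_0,t_0)$, so its derivatives belong to
$\mathcal P^{2,+}u(x_0,t_0)$. Its time derivative is positive, which forces
$\mu=1$ in \eqref{eq:sub}. At the point of contact we have $u-v=\sigma\psi>0$, and
\eqref{eq:sub} and \eqref{eq:barrier} yield
\begin{align*}
  K(u-v)=\sigma(\psi_t-\Delta\psi)
  &\le\Delta g+F-\varphi(x_0,u)\\
  &\le\varphi(x_0,v)-\varphi(x_0,u)\le L_\varphi(u-v).
\end{align*}
This contradicts $K>L_\varphi$.
\end{proof}

\section{Pinning by random obstacles}\label{sec:pinning}

We now take the obstacle field of \cite{CDS}. The \emph{centers} $z_k$, $k\in\N$,
form a Poisson process in $\R^{n+1}$ with intensity $\lambda>0$, and
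\begin{equation}\label{eq:field}
  \varphi\coloneqq\eta_\delta*\chi_O,\qquad O\coloneqq\bigcup_{k\in\N}B_\rho(z_k),
\end{equation}
where $\rho,\delta>0$ and $\eta_\delta$ is the standard mollifier. Only two
properties of $\varphi$ will be used:
\begin{enumerate}[label=O\arabic*)]
\item\label{it:lip} $\varphi$ is nonnegative and Lipschitz;
\item\label{it:core} there are deterministic $c,r>0$ such that
$\varphi(x,y)\ge c$ whenever $|x-\xi|\le r$ and $|y-\zeta|\le r$ for some center
$(\xi,\zeta)\in\Rn\times\R$.
\end{enumerate}
The first holds because $|\nabla\varphi|\le\|\nabla\eta_\delta\|_{L^1}$. For the
second, note that $\varphi\ge(\eta_\delta*\chi_{B_\rho(0)})(\cdot-z_k)$ and that
$\eta_\delta*\chi_{B_\rho(0)}$ is continuous and positive at the origin.

\subsection{The profile at one obstacle}

\begin{lemma}[Profile]\label{lem:profile}
Let $\gamma\coloneqq\frac n2-\frac14$ and define
\[
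  W(s)\coloneqq-\epsilon\,(r^2+ns^2)^{-\gamma},\qquad w(x)\coloneqq W(|x|).
\]
For small $\epsilon>0$, the function $W$ is increasing on $[0,\infty)$, the
function $w$ is smooth, and
\begin{enumerate}[label=\rm W\arabic*)]
\item\label{it:small} $-r\le w\le0$ and $\Delta w\le c/2$ on $\Rn$,
\item\label{it:super} $\Delta w(x)<0$ for $|x|\ge r$,
\item\label{it:rise} $\ell^n\big(W(2\ell)-W(\ell)\big)\to\infty$ as
$\ell\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $2\gamma+2-n=\frac32$, differentiation gives
\[
  \Delta w(x)=2\epsilon\gamma n^2\,(r^2+n|x|^2)^{-\gamma-2}
  \big(r^2-\tfrac32|x|^2\big).
\]
This shows \ref{it:super}. Both $w$ and $\Delta w$ are $\epsilon$ times a fixed
bounded function, which gives \ref{it:small}. Finally,
$\ell^{2\gamma}(W(2\ell)-W(\ell))\to\epsilon n^{-\gamma}(1-4^{-\gamma})>0$ and
$2\gamma<n$, whence \ref{it:rise}.
\end{proof}

\subsection{A surface of occupied sites}

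For $i,j\in\Z^n$ we write $i\sim j$ if $|i-j|_\infty\le2n$, and we set
$N\coloneqq(4n+1)^n+1$.

\begin{lemma}[Lipschitz percolation, after \cite{DDGHS,GH}]\label{lem:perc}
Let the sites of $\Z^n\times\Z$ be empty with probability $q\le1/(2N^2)$,
independently of each other. Then there is a random function $L$ on $\Z^n$ such
that, almost surely, $L$ takes values in $\{0,1,2,\dots\}$, no site $(i,L(i))$ is
empty, and $L(j)\le L(i)+1$ whenever $i\sim j$. Moreover,
$\Prob(L(i)\ge m)\le2^{1-m}$ for all $i$ and all integers $m\ge0$.
\end{lemma}

\begin{proof}
From a site $(i,m)$ a path may always step down to $(j,m-1)$ with $j\sim i$, and
it may step up to $(i,m+1)$ if $(i,m)$ is empty. Call a site \emph{reachable} if
a path, possibly of length zero, leads to it from $\Z^n\times\{0\}$, and let
\[
  L(i)\coloneqq\sup\{m:(i,m)\text{ is reachable}\}\ge0.
\]
As $i\sim i$, we have $L(i)\ge m$ exactly when $(i,m)$ is reachable.

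Let $m\ge0$. A shortest path from $\Z^n\times\{0\}$ to $(i,m)$ visits no site
twice. If it has $d$ steps down, then it has $d+m$ steps up, and these start from
$d+m$ distinct empty sites. Tracing it back from $(i,m)$, there are at most $N$
choices for each of its $2d+m$ steps. Hence
\[
  \Prob(L(i)\ge m)\le\sum_{d\ge0}N^{2d+m}q^{d+m}\le2(Nq)^m\le2^{1-m},
\]
and $L$ is almost surely finite everywhere. The site $(i,L(i))$ is not empty, for
otherwise one could step up from it. Stepping down from $(j,L(j))$ shows that
$L(i)\ge L(j)-1$ for $i\sim j$.
\end{proof}

\subsection{The pinning theorem}

\begin{theorem}[Pinning]\label{thm:main}
Let $n\ge1$ and $\lambda,\rho,\delta>0$, and let $\varphi$ be given by
\eqref{eq:field}. There is a deterministic $F^*>0$ with the following property.
For every $M\ge0$ there are random continuous functions
$\underline u,\overline u\colon\Rn\to\R$ with $\underline u\le-M$ and
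$\overline u\ge M$ such that, almost surely, for all $T>0$ and all $f$ with
$|f|\le F^*$,
\begin{enumerate}[label=\rm\roman*)]
\item $\underline u$ is a stationary subsolution and $\overline u$ is a
stationary supersolution of \eqref{eq:main};
\item every viscosity solution $u$ of \eqref{eq:main} in the class
\eqref{eq:growth} with $|u(\cdot,0)|\le M$ satisfies
\[
  \underline u(x)\le u(x,t)\le\overline u(x)
  \quad\text{for all }(x,t)\in\Rn\times[0,T).
\]
\end{enumerate}
Furthermore, $\underline u(x)$ and $\overline u(x)$ have exponential tails,
uniformly in $x$.
\end{theorem}

\begin{proof}
\emph{Step 1: Choice of the load.} Fix $w$ as in Lemma~\ref{lem:profile}. By
\ref{it:rise} we can choose $\ell\ge r$ so large that
\[
  h\coloneqq\tfrac12\big(W(2\ell)-W(\ell)\big)
  \quad\text{satisfies}\quad
  q\coloneqq\exp\big(-\lambda(\ell/n)^nh\big)\le\frac1{2N^2}.
\]
By \ref{it:super} and compactness,
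\[
  F^*\coloneqq\min\Big\{\frac c2,\ \min_{r\le|x|\le2\ell}\big(-\Delta w(x)\big)\Big\}>0.
\]
For any center $(\xi,\zeta)$, the function $g\coloneqq\zeta+w(\cdot-\xi)$ then
satisfies
\begin{equation}\label{eq:cap}
  \Delta g(x)+F^*\le\varphi(x,g(x))\quad\text{for }|x-\xi|\le2\ell.
\end{equation}
Indeed, for $|x-\xi|\le r$ the left side is at most $c$ and the right side is at
least $c$, by \ref{it:small} and \ref{it:core}. For $r\le|x-\xi|\le2\ell$ the left
side is nonpositive.

\emph{Step 2: Choice of the obstacles.} The cubes
$Q_i\coloneqq\frac\ell n\big(i+[0,1)^n\big)$, $i\in\Z^n$, partition $\Rn$ and have
diameter at most $\ell$. If a point of $Q_i$ and a point of $Q_j$ are at distance
at most $2\ell$, then $|i-j|_\infty<2n+1$, that is, $i\sim j$. Declare the site
$(i,m)$ empty if the box
\[
  Q_i\times\big[M+r+mh,\ M+r+(m+1)h\big)
\]
contains no center. These events are independent and have probability $q$. Take
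$L$ from Lemma~\ref{lem:perc}, and let $(\xi_i,\zeta_i)$ be the lexicographically
first center in the box of $(i,L(i))$. Then
\begin{equation}\label{eq:heights}
  \zeta_i\ge M+r,\qquad\zeta_j<\zeta_i+2h\quad\text{for }i\sim j.
\end{equation}

\emph{Step 3: The barrier.} Set $g_i\coloneqq\zeta_i+w(\cdot-\xi_i)$ and
\[
  \overline u(x)\coloneqq\min\big\{g_i(x):i\in\Z^n,\ |x-\xi_i|\le2\ell\big\}.
\]
The closed balls $\{|x-\xi_i|\le2\ell\}$ form a locally finite cover of $\Rn$, so
$\overline u$ is finite and lower semicontinuous. Also $\overline u\ge M$, by
\ref{it:small} and \eqref{eq:heights}.

Let $x_0\in Q_j$, and let $i$ attain the minimum at $x_0$. Then $i\sim j$ and
$|x_0-\xi_j|\le\ell$, so \eqref{eq:heights} and the definition of $h$ give
\[
  \zeta_i+W(|x_0-\xi_i|)=\overline u(x_0)\le\zeta_j+W(\ell)
  <\zeta_i+2h+W(\ell)=\zeta_i+W(2\ell).
\]
Hence $|x_0-\xi_i|<2\ell$. Thus $g_i$ takes part in the minimum on a whole
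neighborhood of $x_0$, and $\overline u\le g_i$ there, with equality at $x_0$. In
view of \eqref{eq:cap}, $\overline u$ is a barrier for the load $F^*$.

\emph{Step 4: Conclusion.} By Proposition~\ref{prop:comp}, $\overline u$ is a
stationary supersolution and $u\le\overline u$. For $x\in Q_j$ we have
$M\le\overline u(x)\le M+r+(L(j)+1)h$, so Lemma~\ref{lem:perc} gives the tail
bound.

Since $\partial R$ is odd, the map $u\mapsto-u$ exchanges sub- and supersolutions
when $f$ is replaced by $-f$ and $\varphi(x,y)$ by $\varphi(x,-y)$. The reflected
field satisfies \ref{it:lip} and \ref{it:core} with the reflected centers, which
again form a Poisson process of intensity $\lambda$. The negative of the barrier
constructed for this field is the required $\underline u$.
\end{proof}

\begin{remark}\label{rmk:stack}
The field \eqref{eq:field} was chosen in \cite{CDS} because the comparison
principle there needs a globally Lipschitz coefficient. Here a Lipschitz minorant
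is enough. The proof of Proposition~\ref{prop:comp} uses the equation only with
$\mu=1$, so it remains valid if the coefficient in \eqref{eq:main} is any function
$\tilde\varphi\ge\varphi$. The same is then true of Theorem~\ref{thm:main}.

This covers additively overlapping obstacles of random strength,
$\tilde\varphi=\sum_kf_k\varphi_0(\cdot-z_k)$, as in \cite{DDS}. Suppose that
$\varphi_0\in C_c^\infty(\R^{n+1})$ is nonnegative with $\varphi_0(0)>0$, and that
the $f_k>0$ are i.i.d.\ and independent of the centers. Choose $\theta>0$ with
$\Prob(f_1\ge\theta)>0$. The centers with $f_k\ge\theta$ form a Poisson process,
and for these centers
$\varphi\coloneqq\theta\max_{k:f_k\ge\theta}\varphi_0(\cdot-z_k)\le\tilde\varphi$
satisfies \ref{it:lip} and \ref{it:core}. We make no claim about the existence of
solutions in this setting.
\end{remark}

\end{document}
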